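\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\relu}{\mathit{relu}}
\newcommand{\emb}{\mathit{emb}}
\newcommand{\sat}{\textsc{trSat}}
\newcommand{\soft}[1]{\mathcal{T}^{\mathrm{soft}}_{#1}}
\newcommand{\hard}[1]{\mathcal{T}^{\mathrm{hard}}_{#1}}

\title{Transformer Encoder Satisfiability:\\ The Decidability Border in Layers and Heads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many layers and attention heads make the satisfiability problem (trSAT) for transformer encoders (TE) undecidable. Earlier undecidability proofs need at least two layers. We show that one layer with two softmax heads suffices, without positional encodings and also under log-precision, whereas one layer with one softmax head is decidable. For hardmax attention and acceptance by a strict threshold, the border lies one head further: two heads are decidable and three are not. If acceptance requires an exact output value, the same borders hold, except that the case of one layer with two hardmax heads remains open. We prove that a decision procedure for this case would make Roth's theorem effective.
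\end{abstract}

\section{Introduction}

To verify a sequence classifier, one has to exclude bad behaviour on inputs of every length. The most basic question of this kind is \emph{satisfiability}: does the classifier accept any word? S\"alzer, Alsmann and Lange \cite{SAL} proposed this problem as a baseline for formal reasoning about transformer encoders (TE), that is, for sound and complete verification and interpretation. Their main theorem says that it is undecidable, even under log-precision. The proof uses four layers, up to three hardmax heads per layer, and an embedding that supplies $i$ and $i(i+1)/2$ at position $i$. They asked whether softmax behaves in the same way, and how far the embedding can be weakened.

S\"alzer, K\"ocher, Kozachinskiy, Zetzsche and Lin \cite{SKKZL} then obtained undecidability for two layers with one uniform head each, using an end marker and no positional encoding. This covers both softmax and hardmax. Their second layer multiplies letter frequencies computed by the first, so the method stops at depth two, and they leave the one-layer softmax case open (see also \cite[Appendix B.11]{FS}).

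We show that the second layer is not needed, and we prove matching decidability results. Under the acceptance condition of \cite{SKKZL}, this classifies every combination of depth and number of heads, for softmax and for hardmax. Under the acceptance condition of \cite{SAL}, it classifies all combinations but one.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:overview} states the classification. Sections~\ref{sec:undec} and~\ref{sec:dec} contain the undecidability and decidability results. Section~\ref{sec:outlook} lists what remains open. The longer proofs are in the appendices.

\paragraph{Related work.}
The closest results are those of \cite{SAL,SKKZL}. The latter also shows that one layer with one hardmax head defines only semilinear properties, which settles that case. Yang et al.\ \cite{YBZCL} prove undecidability for C-RASP, again at depth two. Fixed-width arithmetic \cite{SAL} and unique-hard attention \cite{BCL} lead to decidable problems. Feng and Stiller \cite{FS} find a jump in complexity from one head to two for inputs of bounded length. The effect of the number of heads on expressiveness is studied in \cite{RST,DKM}. In particular, \cite{DKM} uses the fact that one head yields linear inequalities after clearing its denominator, and notes that this fails for two heads.

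Our proofs concern linear inequalities over the integers whose coefficients depend on a parameter. For one \emph{integer} parameter, such systems are decidable \cite{BGW,MS}. Fixed algebraic coefficients are treated in \cite{HNP}. Our parameter is instead an unknown real or rational number. We borrow three ideas: Kronecker substitution, which packs several numbers into the digits of one; branching on bounded integer forms \cite{Lenstra}; and the use of Kronecker's approximation theorem to find integer points in unbounded convex sets \cite{KP}.

\section{Fundamentals}\label{sec:prelim}

\paragraph{Transformer encoders.}
An FNN is a composition of rational affine maps and coordinatewise applications of $\relu(x)=\max(0,x)$. A TE $T$ over a finite alphabet $\Sigma$ reads a word $w\in\Sigma^+$ followed by an end marker $\$\notin\Sigma$. Each symbol $a$ is replaced by a rational vector $\emb(a)$. There is no positional encoding and no masking.

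A layer consists of attention heads and a combination FNN. A head has rational matrices $Q,K,W$ and an FNN $N$. Given vectors $x_1,x_2,\dots$, at position $i$ it assigns to position $j$ the score $N(\langle Qx_i,Kx_j\rangle)$, and returns a weighted average of the vectors $Wx_j$. Under \emph{softmax}, the weights are proportional to the exponentials of the scores. Under \emph{hardmax}, they are uniform on the positions of maximal score. The combination FNN computes the new vector at position $i$ from $x_i$ and the outputs of the heads. Finally, an output FNN maps the vector at the last position to $T(w)\in\R$.

This is the architecture of \cite{SAL} with the input convention of \cite{SKKZL}. Our lower bounds use only plain scalar products as scores. We write $\soft{L,H}$ and $\hard{L,H}$ for the softmax and hardmax TE with at most $L$ layers and at most $H$ heads per layer.

\paragraph{Satisfiability.}
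Given $T\in\mathcal T$, the problem $\sat^{>}[\mathcal T]$ asks whether $T(w)>0$ for some $w$, as in \cite{SKKZL}. The problem $\sat^{=}[\mathcal T]$ asks whether $T(w)=1$ for some $w$, as in \cite{SAL}. A non-strict threshold $T(w)\ge c$ is equivalent to the second version, by a change of the output FNN.

Arithmetic is exact unless stated otherwise. A \emph{log-precision} TE comes with a constant $c$. On words of length $n$, it uses fixed-point numbers with $c\lceil\log_2(n+1)\rceil$ bits before and after the point, and rounds each operation to a nearest such number.

\paragraph{One-layer TE.}
Let $n_a$ count the occurrences of $a$ in $w\$$, so that $n_\$=1$. In a one-layer TE, head $h$ at the last position gives the symbol $a$ a fixed rational score $s_{h,a}$. Therefore
\begin{equation}\label{eq:one}
T(w)=F(o_1,\dots,o_H),\qquad
o_h=\frac{1}{D_h}\sum_a n_a\,\omega_{h,a}\,W_h\emb(a),\qquad
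D_h=\sum_a n_a\,\omega_{h,a},
\end{equation}
where $F$ is an FNN. For softmax, $\omega_{h,a}=e^{s_{h,a}}$. For hardmax, $\omega_{h,a}=1$ if $s_{h,a}$ is maximal among the symbols that occur, and $\omega_{h,a}=0$ otherwise.

Conversely, take a one-hot embedding, a constant query and $W_h=I$. Then we may choose the scores and $F$ freely, and the coordinates of $o_h$ are the numbers $n_a\omega_{h,a}/D_h$.

Every real-valued FNN can be written effectively as $\max_i f_i-\max_j f'_j$ with rational affine $f_i,f'_j$. This follows by induction from $\relu(A-B)=\max(A,B)-B$. Hence $\{F>0\}$ is a computable finite union of \emph{open} rational polyhedra. The set $\{F=1\}$ is a computable finite union of sets given by rational affine equations and strict inequalities.

\paragraph{Mathematical basics.}
We let $0\in\N$. We use the transcendence of $e$, Tarski's quantifier elimination for the real field, linear programming over ordered fields, and the following theorems.
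\begin{itemize}
\item \emph{Matiyasevich} \cite{Mat}. It is undecidable whether a polynomial equation with integer coefficients has a solution over $\N$.
\item \emph{Weyl} \cite{Weyl}. Let $p\colon\R\to\R^d$ be a polynomial map such that $h\cdot p$ is non-constant for every non-zero $h\in\Z^d$. Then for every $\eta>0$ there are arbitrarily large real $v$ such that $p(v)$ is within distance $\eta$ of $\Z^d$.
\item \emph{Mahler} \cite{Mahler}. There is a constant $c_0$ such that $|R(e)|\ge(2M)^{-c_0}$ for every non-zero $R\in\Z[X]$ of degree at most $2$ whose coefficients have absolute value at most $M$.
\item \emph{Roth} \cite{Roth}. If $\alpha$ is a real algebraic irrational and $\varepsilon>0$, then only finitely many reduced fractions $p/q$ satisfy $|\alpha-p/q|<q^{-2-\varepsilon}$.
\end{itemize}

\section{Overview of the results and their meaning for formal reasoning}\label{sec:overview}

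\begin{theorem}[Sections~\ref{sec:undec} and~\ref{sec:dec}]\label{thm:main}
Let $L,H\ge1$.
\begin{enumerate}
\item Each of $\sat^{>}[\soft{L,H}]$ and $\sat^{=}[\soft{L,H}]$ is decidable if and only if $L=H=1$.
\item $\sat^{>}[\hard{L,H}]$ is decidable if and only if $L=1$ and $H\le2$. The same holds for $\sat^{=}[\hard{L,H}]$, except possibly when $(L,H)=(1,2)$.
\end{enumerate}
\end{theorem}

The theorem is the combination of Theorems~\ref{thm:undec}, \ref{thm:onehead} and~\ref{thm:twohard}. Table~\ref{tab} separates the new cases from the known ones.

\begin{table}[h]
\centering\small
\begin{tabular}{l|ccc|c}
 & \multicolumn{3}{c|}{one layer} & two or more layers\\
 & $H=1$ & $H=2$ & $H\ge3$ & $H\ge1$\\ \hline
softmax, $>$ or $=$ & \textbf{decidable} & \textbf{undecidable} & \textbf{undecidable} & undecidable\\
hardmax, $>$ & decidable & \textbf{decidable} & \textbf{undecidable} & undecidable\\
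hardmax, $=$ & decidable & open (Theorem~\ref{thm:roth}) & \textbf{undecidable} & undecidable
\end{tabular}
\caption{Bold entries are new. The other settled entries are due to \cite{SKKZL}, up to the acceptance condition.}\label{tab}
\end{table}

For formal reasoning, the theorem says that limiting the depth does not help. No algorithm verifies the property ``$T(w)\le0$ for all $w$'' for one-layer TE with two softmax heads. By \eqref{eq:one}, such a TE only counts letters. The hardness comes from the quotient $D_1/D_2$, which acts as a real multiplier chosen by the input word.

The undecidability results survive rounding to log-precision (Theorem~\ref{thm:undec}). For softmax and exact acceptance, even the end marker can be removed, using the recent negative solution of Hilbert's tenth problem over $\Q$ (Theorem~\ref{thm:nomarker}).

\section{One layer is enough for undecidability}\label{sec:undec}

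We reduce from the following problem. A \emph{Diophantine system} $\Phi$ has unknowns $x_i,z_{ij}\in\N$ for $1\le i,j\le k$. It consists of finitely many affine equations with integer coefficients, together with all equations $z_{ij}=x_ix_j$. Solvability is undecidable by Matiyasevich's theorem, since one can introduce an unknown for each subterm of a polynomial.

The first step is to replace all these products by products with a single real number. A \emph{Horner system} has unknowns $x\in\N^m$, $r\in\R^s$ and $\delta\in\R$. It is a finite list of expressions
\begin{equation}\label{eq:horner}
\ell(x)+a(r)+\delta\,b(r),
\end{equation}
where $\ell$ is rational affine and $a,b$ are rational linear. A \emph{weak solution} has $\delta\ge0$ and makes all expressions non-negative. A \emph{strong solution} has $0<\delta<1$ and makes all of them positive.

\begin{lemma}\label{lem:horner}
From a Diophantine system $\Phi$ one can compute a Horner system $\mathcal H$ with the following properties. If $\mathcal H$ has a weak solution, then $\Phi$ is solvable. If $\Phi$ is solvable, then $\mathcal H$ has a strong solution.
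\end{lemma}
\begin{proof}[Proof sketch]
We force $1/\delta$ to be very close to $M+\sum_i x_i\delta^{3i}$ with $M$ an integer. The unknowns $x_i$ are then digits of $1/\delta$, written in base $1/\delta$ itself. So the digits of $x_j/\delta$ are the products $x_ix_j$. The real unknowns evaluate the resulting polynomials in $\delta$ by Horner's rule. The full proof is in Appendix~\ref{app:horner}.
\end{proof}

Next we evaluate Horner systems by attention. A \emph{test} is a rational linear function of the outputs of the heads in the last layer, at the last position.

\begin{lemma}\label{lem:heads}
Given a Horner system $\mathcal H$, one can construct a layer with two softmax heads, and also a layer with three hardmax heads, together with finitely many tests, such that the following holds. If some word makes all tests non-negative, then $\mathcal H$ has a weak solution. If $\mathcal H$ has a strong solution, then some word makes all tests positive.
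\end{lemma}
\begin{proof}
We use \eqref{eq:one} with a one-hot embedding. In both constructions, each $x_i$ is the count of a letter of its own, and the marker supplies the constant $1$.

\emph{Two softmax heads.} For each $r_j$, take four letters $p_j^\pm,q_j^\pm$. Add two letters $\flat$ and $\sharp$. The letters $q_j^\pm$ have score $1$ in both heads, and $\sharp$ has score $1$ in the first head. All other scores are $0$. A word determines
\[
r_j=n_{p_j^+}-n_{p_j^-}+e\,(n_{q_j^+}-n_{q_j^-}),\qquad
\delta=\frac{D_1}{D_2}-1=\frac{(e-1)\,n_\sharp}{D_2}\ge0 .
\]
The numbers $1/D_1$, $x_i/D_1$, $r_j/D_1$ and $r_j/D_2$ are tests. Hence so is
\[
\frac{\ell(x)+a(r)-b(r)}{D_1}+\frac{b(r)}{D_2}=\frac{\ell(x)+a(r)+\delta\,b(r)}{D_1}.
\]
We take this test for each expression \eqref{eq:horner}. The first claim is then immediate.

For the second claim, note that strong solutions are stable under small changes of $r$ and $\delta$. Since $\Z+e\Z$ is dense in $\R$, we may assume that each $r_j$ lies in it. This lets us fix the counts of all letters except $\flat$ and $\sharp$. Now $D_2=C+n_\flat+n_\sharp$ for a constant $C$, and the numbers $(e-1)n_\sharp/(C+n_\flat+n_\sharp)$ are dense in $(0,e-1)\supset(0,1)$. So $\delta$ can be approximated as well.

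\emph{Three hardmax heads.} For each $r_j$, take two letters $p_j^\pm$ and put $y_j=n_{p_j^+}-n_{p_j^-}$. These letters, the letters for $x$ and the marker have score $1$ in all heads. For $h=1,2,3$, add a letter $\flat_h$ with score $1$ in head $h$ and score $0$ in the other heads. Then $D_h=C+n_{\flat_h}$, where $C$ is the total count of the other symbols, excluding all three padding letters. Put $r=yD_3/D_1$ and $\delta=D_1/D_2$, and use the tests
\[
\frac{\ell(x)}{D_3}+\frac{a(y)}{D_1}+\frac{b(y)}{D_2}=\frac{\ell(x)+a(r)+\delta\,b(r)}{D_3}.
\]
Again the first claim is immediate. For the second, we may assume that $r=y/g$ and $\delta=p/q$ with $y\in\Z^s$ and positive integers $g,p,q$. Fix counts that represent $x$ and $y$. Then choose the $n_{\flat_h}$ so that $(D_1,D_2,D_3)=(gpC,\,gqC,\,pC)$.
\end{proof}

\begin{theorem}\label{thm:undec}
Both $\sat^>$ and $\sat^=$ are undecidable for each of the classes $\soft{1,2}$, $\hard{1,3}$, $\soft{2,1}$ and $\hard{2,1}$. This also holds for log-precision TE of these shapes.
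\end{theorem}
\begin{proof}
Given $\Phi$, we construct tests whose minimum $\mu(w)$ satisfies
\begin{equation}\label{eq:gap}
\Phi\text{ solvable}\ \Rightarrow\ \mu(w)>0\text{ for some }w,\qquad
\Phi\text{ unsolvable}\ \Rightarrow\ \mu(w)<0\text{ for all }w.
\end{equation}
For one layer, Lemmas~\ref{lem:horner} and~\ref{lem:heads} provide them.

For two layers, we recall the construction of \cite{SKKZL}. Take one letter per unknown of $\Phi$, a padding letter, and constant scores. Let $n=|w|$. The first layer computes the frequencies $\varphi_a=n_a/(n+1)$. Its combination FNN writes $\relu(\varphi_a+\chi_b-1)=\varphi_a\chi_b$ at each position, where $\chi_b\in\{0,1\}$ indicates the symbol $b$. The second layer averages these values and obtains $n_an_b/(n+1)^2$. Since $n_\$=1$, the numbers $(\frac12\pm E)/(n+1)^2$ are tests for each equation $E=0$ of $\Phi$. They satisfy \eqref{eq:gap}, because $E$ takes integer values.

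An FNN can compute $\mu$. We use the output $\mu$ for $\sat^>$, and the output $1-\relu(-\mu)$ for $\sat^=$. By \eqref{eq:gap}, the TE is satisfiable exactly if $\Phi$ is solvable. Appendix~\ref{app:undec} shows that rounding to log-precision does not change this.
\end{proof}

Matiyasevich's theorem already holds for one fixed polynomial with a varying constant term. So the alphabet, the embedding and the heads in Theorem~\ref{thm:undec} can be fixed once and for all.

The marker serves only to provide the unit $1$. Call a TE \emph{marker-free} if it reads $w$ instead of $w\$$. Such a TE sees nothing but the last letter and the letter frequencies.

\begin{theorem}\label{thm:nomarker}
Solvability of polynomial equations over $\Q$ reduces to $\sat^=$ for marker-free TE with one layer and two softmax heads.
\end{theorem}
\begin{proof}[Proof sketch]
Since $e$ is transcendental, one equation between the outputs of the two heads splits into one equation for each power of $e$. These equations express products of frequencies. The full proof is in Appendix~\ref{app:undec}.
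\end{proof}

The recent preprint \cite{OAI} proves that solvability over $\Q$ is undecidable, so this marker-free problem is undecidable too. Nothing else in this paper depends on \cite{OAI}.

\section{When one-layer satisfiability is decidable}\label{sec:dec}

Both decision procedures look for a vector of letter counts in a semialgebraic set, and both use the same search.

A \emph{lattice} of dimension $d$ is a set $\{b+Bz: z\in\Z^d\}\subseteq\Z^m$, where $b\in\Z^m$ and $B$ is an integer matrix of rank $d$. The \emph{pullback} of $U\subseteq\R^m$ is $\{z\in\R^d: b+Bz\in U\}$. A \emph{slab} is a set $\{z:|h\cdot z|\le R\}$ with $h\in\Z^d\setminus\{0\}$ and $R\in\N$. We call $U$ \emph{tame} if, for every lattice of positive dimension, the pullback of $U$ contains an integer point or is covered by finitely many slabs.

\begin{lemma}\label{lem:branch}
Suppose we are given a lattice, an integer $N\ge1$, and a formula over the real field with the constant $e^{1/N}$ that defines a tame set $U$. Then we can decide whether $U$ meets the lattice.
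\end{lemma}
\begin{proof}
Sentences with the constant $e^{1/N}$ are decidable. Indeed, quantifier elimination reduces them to signs of integer polynomials at $e^{1/N}$. By transcendence, a non-zero polynomial does not vanish there, so its sign can be found numerically.

We use induction on the dimension $d$, the case $d=0$ being a single check. For $d\ge1$, search in parallel for an integer point of the pullback and for a finite cover by slabs. By tameness, one search succeeds. The integer points of a slab lie on finitely many hyperplanes $h\cdot z=c$ with $c\in\Z$. Each of these contains no integer point or yields a computable lattice of dimension $d-1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Every set defined by finitely many strict affine inequalities with real coefficients is tame.
\end{lemma}
\begin{proof}
A pullback $P$ is a set of the same kind. Suppose that it lies in no slab. Then $P$ is non-empty, and no non-zero $h\in\Z^d$ vanishes on its recession cone. The cone has interior points in its linear span, so the countably many hyperplanes $h^\perp$ do not cover it. Hence it contains some $\xi$ with $h\cdot\xi\ne0$ for all non-zero $h\in\Z^d$. Choose a ball in $P$ with centre $z$. Its translates by $v\xi$ for $v\ge0$ lie in $P$. By Weyl's theorem for $p(v)=z+v\xi$, one of them contains an integer point.
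\end{proof}

\begin{theorem}\label{thm:onehead}
Both $\sat^>$ and $\sat^=$ are decidable for $\soft{1,1}$ and for $\hard{1,1}$.
\end{theorem}
\begin{proof}
We treat each non-empty set of occurring letters separately. This fixes the weights in \eqref{eq:one}. They lie in $\Q[E,E^{-1}]$, where $E=e^{1/N}$ and $N$ is a common denominator of the scores. After multiplication by $D_1>0$, acceptance becomes a finite disjunction of systems of affine equations and strict inequalities in the counts, with coefficients in this ring. Add the inequalities $n_a>\frac12$ for the occurring letters.

As $E$ is transcendental, integer counts satisfy an equation exactly if the coefficient of each power of $E$ vanishes. So the equations define a computable lattice or the empty set. Apply Lemmas~\ref{lem:convex} and~\ref{lem:branch} to the strict inequalities.
\end{proof}

With two heads, the sets of accepted count vectors are no longer finite unions of polyhedra. The next lemma is the main technical step of the paper.

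\begin{lemma}\label{lem:tame}
Let $D_1,D_2$ be non-empty sums of distinct terms from $1,n_1,\dots,n_m$, such that every $n_a$ occurs in at least one of them. Let $\alpha_i,\beta_i$ be finitely many rational affine functions of $n\in\R^m$. Then the following set is tame:
\[
U=\Big\{n\in\R^m:\ n_a>\tfrac12\text{ for all }a,\quad
\frac{\alpha_i(n)}{D_1(n)}+\frac{\beta_i(n)}{D_2(n)}>0\text{ for all }i\Big\}.
\]
\end{lemma}
\begin{proof}[Proof sketch]
For a fixed value of $t=D_2/D_1$, the constraints are linear. If no finite cover by slabs exists, compactness gives a value $t_0\in[0,\infty]$ near which every non-zero integer form is unbounded. By duality, we find a curve of solutions along which all these forms tend to infinity and all inequalities hold with a fixed margin. If $t$ is constant along the curve or $t_0$ is irrational, Weyl's theorem gives an integer solution. Otherwise we round the coordinates in increasing order of magnitude, and compensate by ever smaller changes of $t$. The full proof is in Appendix~\ref{app:dec}.
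\end{proof}

\begin{theorem}\label{thm:twohard}
$\sat^>[\hard{1,2}]$ is decidable.
\end{theorem}
\begin{proof}
Again fix the set of occurring letters, and thereby the weights $\omega_{h,a}\in\{0,1\}$. Letters with weight $0$ in both heads do not influence \eqref{eq:one}, so we give them count $1$. Let $n$ list the counts of the other occurring letters. Since $\{F>0\}$ is a finite union of open rational polyhedra, the accepted $n$ are the integer points of finitely many sets $U$ as in Lemma~\ref{lem:tame}. Here a constant term $c$ is written as $cD_1/D_1$. Lemma~\ref{lem:branch} applies.
\end{proof}

The strictness of the inequalities matters. With equations, two hardmax heads can express divisibility by powers of the denominator of $D_2/D_1$, and this leads to a classical open problem. No algorithm is known that lists the finitely many fractions in Roth's theorem.

\begin{theorem}\label{thm:roth}
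Suppose that $\sat^=[\hard{1,2}]$ is decidable. Then there is an algorithm that, given a real algebraic irrational $\alpha$ and a rational $\varepsilon>0$, computes the finite list of all reduced fractions $p/q$ with $|\alpha-p/q|<q^{-2-\varepsilon}$.
\end{theorem}
\begin{proof}[Proof sketch]
For an interval $J$ around $\alpha$, we build a TE that is satisfiable if $J$ contains a very good approximation to $\alpha$. By Roth's theorem, it is unsatisfiable once $J$ is short enough. A decision procedure finds such a $J$, and this bounds $q$. The full proof is in Appendix~\ref{app:dec}.
\end{proof}

\section{Summary, limitations and outlook}\label{sec:outlook}

For TE without positional encodings, satisfiability is undecidable from one layer and two softmax heads onwards, or from one layer and three hardmax heads. Under a strict threshold, all smaller architectures are decidable.

We did not settle exact acceptance for one layer with two hardmax heads. Theorem~\ref{thm:roth} is an obstacle to proving decidability, and it does not show undecidability. Our decision procedures assume exact arithmetic and come with no complexity bound. They also do not cover positional encodings or layer normalisation, whereas the undecidability results carry over to every class that contains ours. Finally, we have not tried to minimise the alphabet or the dimension. The one-hot embeddings used here are wider than the five-dimensional embedding of \cite{SAL}.

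\appendix

\section{Horner systems}\label{app:horner}

\begin{proof}[Proof of Lemma~\ref{lem:horner}]
We first allow arbitrary powers of $\delta$. Add unknowns $M,X_1,\dots,X_k\in\N$ to those of $\Phi$, and put
\[
Q_0=\delta M+\sum_{i=1}^k x_i\delta^{3i+1}-1,\qquad
Q_j=\delta X_j+\sum_{i=1}^k z_{ij}\delta^{3i+1}-x_j\quad(1\le j\le k).
\]
Consider the inequalities
\begin{equation}\label{eq:poly}
\delta\le\tfrac14,\qquad \delta x_i\le1,\qquad \delta z_{ij}\le1,\qquad
\pm Q_j\le\delta^{3k+3}\quad(0\le j\le k),\qquad \pm E\le\tfrac12,
\end{equation}
where $E=0$ ranges over the affine equations of $\Phi$.

Suppose that \eqref{eq:poly} holds with $\delta\ge0$. The affine equations of $\Phi$ hold, since each $E$ is an integer. Moreover $\delta>0$, because $\delta=0$ gives $Q_0=-1$. Fix $j\ge1$. Put $d_0=X_j-x_jM$ and $d_i=z_{ij}-x_ix_j$ for $1\le i\le k$. Then $|d_i|\le\delta^{-2}$ for $i\ge1$, and
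\[
\Big|\sum_{i=0}^k d_i\delta^{3i}\Big|=\frac{|Q_j-x_jQ_0|}{\delta}
\le\delta^{3k+2}(1+\delta^{-1})\le2\delta^{3k+1}.
\]
If $i$ were the least index with $d_i\ne0$, we would get
\[
1\le|d_i|\le\sum_{l\ge1}\delta^{3l-2}+2\delta\le\frac{\delta}{1-\delta^3}+2\delta<1 .
\]
So $z_{ij}=x_ix_j$ for all $i,j$, and $\Phi$ is solved.

Conversely, take a solution of $\Phi$. Choose $M$ larger than $4$ and than all $x_i$ and $z_{ij}$, and put $X_j=x_jM$. The polynomial $Q_0$ is negative at $\delta=0$ and non-negative at $\delta=1/M$, so it has a root $\delta\in(0,1/M]$. At this root, $Q_j=x_jQ_0=0$ for all $j\ge1$. Hence all inequalities in \eqref{eq:poly} hold strictly.

It remains to remove the higher powers of $\delta$. Each inequality in \eqref{eq:poly} has the form $\sum_{l=0}^g\ell_l\,\delta^l\ge0$, with rational affine functions $\ell_l$ of the integer unknowns. Introduce fresh real unknowns $r_0,\dots,r_g$, and replace the inequality by the expressions
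\[
r_0,\qquad \ell_l+\delta r_{l+1}-r_l\quad(0\le l<g),\qquad \ell_g-r_g .
\]
If these are non-negative and $\delta\ge0$, then $\sum_l\ell_l\delta^l\ge r_0\ge0$. If $\sum_l\ell_l\delta^l>0$, put $r_g=\ell_g-\eta$ and $r_l=\ell_l+\delta r_{l+1}-\eta$. For small $\eta>0$, all the expressions are then positive.
\end{proof}

\section{Proofs of Section~\ref{sec:undec}}\label{app:undec}

\begin{proof}[Proof of Theorem~\ref{thm:undec} for log-precision]
Let $T$ be one of the constructed TE and let $n=|w|\ge1$. All constants implicit in $O(\cdot)$ below can be computed from $T$.

For two softmax heads, each test has a value $R(e)/(gD_1D_2)$. Here $g$ is a fixed positive integer, and $R\in\Z[X]$ has degree at most $2$ and coefficients of size $O(n^2)$. In the other constructions, each test is a rational number with denominator $O(n^3)$. By Mahler's bound, we can compute $c'$ such that every non-zero value of a test has absolute value at least $(n+1)^{-c'}$. So \eqref{eq:gap} holds with $\mu(w)\ge(n+1)^{-c'}$ in the first case and $\mu(w)\le-(n+1)^{-c'}$ in the second.

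Now evaluate $T$ with rounding unit $\theta\le(n+1)^{-c}$. All scores are $0$ or $1$ and are computed exactly. All intermediate values are $O(n)$, so there is no overflow if $c$ is large. A softmax denominator is a sum of $n+1$ terms, each at least $1$ and with error $O(\theta)$. Thus every attention weight has error $O(\theta)$, and the same is clear for hardmax. A head sums $n+1$ weighted values of bounded size, and there are at most two layers and a fixed number of further operations. So $\mu(w)$ is computed with error $O(n\theta)$.

Choose $c$ so that this error is below $(n+1)^{-c'}$ for all $n\ge1$. Then \eqref{eq:gap} holds for the computed value of $\mu$. The last step $1-\relu(-\mu)$ is exact in fixed-point arithmetic, so both reductions remain correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nomarker}]
Write each rational unknown as a difference of two non-negative ones, introduce unknowns for subterms, and homogenise. This reduces the problem to homogeneous quadratic equations in $x_0,\dots,x_k\in\Q_{\ge0}$, with the side condition $x_0>0$.

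Take letters $a_j$, $b_{ij}$ and $c_i$ for $0\le j\le k$ and $0\le i\le k+1$. The first head has constant scores, so it returns the frequency $\varphi(a)$ of each letter $a$. In the second head, $b_{ij}$ and $c_i$ have score $i$, and each $a_j$ has score $k+1$. Let $d_i$ be the total frequency of the letters of score $i$. We require the following.
\begin{enumerate}
\item The last letter is $a_0$.
\item $d_i=\varphi(a_i)+1/(k+2)$ for $0\le i\le k$.
\item $\varphi(a_j)=\big(\sum_i\varphi(b_{ij})e^i\big)\big/\big(\sum_i d_ie^i\big)$ for $0\le j\le k$.
\item Each quadratic equation holds when $x_ix_j$ is replaced by $\varphi(b_{ij})-\varphi(a_j)/(k+2)$.
\end{enumerate}
These are rational affine equations in the one-hot vector of the last letter and the outputs of the two heads. The TE outputs $1$ minus the sum of the absolute values of their defects.

Since $e$ is transcendental, condition 3 says exactly that $\varphi(b_{ij})=\varphi(a_j)d_i$ for all $i,j$. Together with condition 2, this gives $\varphi(b_{ij})-\varphi(a_j)/(k+2)=\varphi(a_i)\varphi(a_j)$ for $i,j\le k$. So an accepted word yields the solution $x_j=\varphi(a_j)$, and $x_0>0$ by condition 1.

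Conversely, given a solution, put $\varphi(a_j)=\eta x_j$ for a small rational $\eta>0$. Define $d_0,\dots,d_k$ by condition 2, and put $d_{k+1}=1-\sum_{i\le k}d_i$ and $\varphi(b_{ij})=\varphi(a_j)d_i$. As $\eta\to0$, every $d_i$ tends to $1/(k+2)$, while $\varphi(a_j)$ and $\varphi(b_{ij})$ tend to $0$. So the letters $c_i$ can fill the remainder of each $d_i$. Any word with these rational frequencies that ends in $a_0$ is accepted.
\end{proof}

\section{Proofs of Section~\ref{sec:dec}}\label{app:dec}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Fix a lattice of dimension $d\ge1$ and work in its coordinates $z$. A \emph{form} is an affine function of $z$, and $\equiv$ denotes equality of forms. Multiply the fractional constraints by $D_2$ and put $t=D_2/D_1$. The pullback of $U$ is then the union over all real $t>0$ of the polyhedra
\[
P(t)=\{z:\ s_0=0,\ s_1>0,\dots,s_k>0\},\qquad s_i=t\,x_i(z)-y_i(z).
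\]
Here $x_i,y_i$ are rational forms, $x_0=D_1$ and $y_0=D_2$. The conditions $n_a>\frac12$ are among the inequalities. Every count occurs in $D_1$ or $D_2$, so there is a constant $C$ such that on every $P(t)$,
\begin{equation}\label{eq:dom}
x_0>\tfrac12,\qquad y_0>\tfrac12,\qquad \|z\|\le C(x_0+y_0).
\end{equation}
We assume that finitely many slabs do not cover the pullback, and we construct an integer point in it.

\medskip\noindent\emph{Step 1: localising the parameter.}
Let $\delta$ be an indeterminate. A \emph{germ} is an expression $t=t_0+\sigma\delta$ with real $t_0$ and $\sigma\in\{-1,0,1\}$ that is positive for small $\delta>0$. We also admit the germ $t=1/\delta$, for which we put $t_0=\infty$ and $\sigma=1$. Let $\K=\Q(t_0)(\delta)$, or $\K=\Q(\delta)$ if $t_0=\infty$, ordered by the sign for small $\delta>0$. A rational function of $\delta$ is \emph{finite} if it has no pole at $0$, and \emph{infinitesimal} if it vanishes at $0$. Let $P\subseteq\K^d$ be the solution set of the constraints for the germ $t$.

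Suppose that $P$ is empty, or that $h\cdot z$ is finite on all of $P$ for some non-zero $h\in\Z^d$. In the second case, the supremum of $|h\cdot z|$ on $P$ exists in $\K$ by linear programming, and it is finite. So in both cases $P$ lies in a slab. By Fourier--Motzkin elimination, this inclusion is equivalent, over every ordered field, to a Boolean combination of sign conditions on rational polynomials in $t$. Hence the same slab contains $P(t)$ for all sufficiently small real $\delta>0$.

If this happened for every germ, each $t_0\in[0,\infty]$ would have a neighbourhood on which three slabs cover all $P(t)$. By compactness, finitely many slabs would cover the pullback. We can therefore fix a germ for which $P$ is non-empty and
\begin{equation}\label{eq:generic}
\text{every rational form that is finite on all of $P$ is constant.}
\end{equation}
There are three cases:
\begin{center}
(I) $\sigma=0$;\qquad (II) $\sigma\ne0$ and $t_0$ is irrational;\qquad (III) $\sigma\ne0$ and $t_0\in\Q\cup\{\infty\}$.
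\end{center}
In case (III) we normalise the constraints. If $t_0$ is rational, then $s_i/\delta=\delta^{-1}(t_0x_i-y_i)+\sigma x_i$. After dividing by $\delta$ and renaming the rational forms, we have
\begin{equation}\label{eq:norm}
s_i=u\,x_i-y_i,\qquad u=1/\delta .
\end{equation}
For $t_0=\infty$, this holds already. The form $y_0$ is now $\pm D_1$ if $t_0$ is rational, and $D_2$ if $t_0=\infty$. By \eqref{eq:dom} and $D_2=tD_1$, all solutions with large $u$ satisfy
\begin{equation}\label{eq:dom2}
y_0\ne0,\qquad \|z\|\le C'|y_0|
\end{equation}
for a constant $C'$. In case (III), it suffices to solve the normalised constraints with an integer vector $z$ and a large real $u$.

\medskip\noindent\emph{Step 2: there is $p_0\in P$ at which none of $s_1,\dots,s_k$ is infinitesimal.}
In case (I), take any point of $P$ and substitute a small positive rational number for $\delta$.

In the other cases, it suffices to find a suitable point for each $s_i$ separately and to average these points. So suppose that some $s_i$ with $i\ge1$ is infinitesimal on all of $P$. Its supremum $s^*$ on $P$ is then infinitesimal. It equals the maximum of $s_i$ on the corresponding closed polyhedron. By duality over $\K$, we have $s_i+\sum_{j=0}^k\lambda'_js_j\equiv s^*$ with $\lambda'_j\ge0$ for $j\ge1$. Collect terms and divide by the largest absolute value of a coefficient, which is at least $1$. This gives
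\begin{equation}\label{eq:dual}
\sum_{j=0}^k\lambda_js_j\equiv s,\qquad \max_j|\lambda_j|=1,\qquad \lambda_1,\dots,\lambda_k\ge0,
\end{equation}
where $s\in\K$ is infinitesimal. Let $\mu_j$ be the value of $\lambda_j$ at $\delta=0$. Not all $\mu_j$ are zero. If $\mu_j\ne0$, then $s_j$ is infinitesimal on $P$: for $j=0$ it vanishes, and for $j\ge1$ we have $0<\lambda_js_j\le s$. We claim that
\begin{equation}\label{eq:claim}
\sum_j\mu_jx_j\equiv0\qquad\text{and}\qquad\sum_j\mu_js_j\equiv0 .
\end{equation}

In case (III), the $\mu_j$ are rational. The coefficient of $\delta^{-1}$ in \eqref{eq:dual} gives the first identity. Thus $\sum_j\mu_js_j\equiv-\sum_j\mu_jy_j$ is a rational form that is infinitesimal on $P$. By \eqref{eq:generic}, it is constant, and hence zero.

In case (II), putting $\delta=0$ in \eqref{eq:dual} gives $\sum_j\mu_j(t_0x_j-y_j)\equiv0$. For a field automorphism $\rho$ of $\C$, let $X^\rho=\sum_j\rho(\mu_j)x_j$. Applying $\rho$ to the coefficients of the last identity, we obtain
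\begin{equation}\label{eq:conj}
(t-\rho(t_0))\,X^\rho\equiv\sum_j\rho(\mu_j)s_j .
\end{equation}
The right side is infinitesimal on $P$, and $t-\rho(t_0)$ vanishes to order at most one at $\delta=0$. So every $X^\rho$ is finite on $P$. The complex span of the forms $X^\rho$ is stable under all automorphisms of $\C$. Its reduced echelon basis is therefore fixed by all of them, and so it is rational. By \eqref{eq:generic}, the span consists of constants. Thus $X^{\mathrm{id}}$ is a constant $c$, and $X^\rho\equiv\rho(c)$. Since $t_0$ is irrational, some $\rho$ moves it. For this $\rho$, \eqref{eq:conj} forces $\rho(c)=0$. So $X^{\mathrm{id}}\equiv0$, and \eqref{eq:conj} with $\rho=\mathrm{id}$ completes the proof of \eqref{eq:claim}.

Now evaluate the second identity of \eqref{eq:claim} at a point of $P$. This shows that $\mu_j=0$ for all $j\ge1$. Hence $\mu_0\ne0$, so $x_0\equiv0$ and $s_0\equiv0$. Then $y_0\equiv0$, contradicting \eqref{eq:dom} or \eqref{eq:dom2}.

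\medskip\noindent\emph{Step 3: a curve of solutions.}
For $p\in P$, the vectors $h\in\Q^d$ with $h\cdot p$ finite form a subspace. By \eqref{eq:generic}, these subspaces intersect in $\{0\}$. By finite dimension, this is already true for finitely many points $p_1,\dots,p_{\kappa-1}\in P$. Substitute $\delta=v^{-\kappa}$, and put
\[
\gamma(v)=p_0+\sum_{j=1}^{\kappa-1}v^{-j}(p_j-p_0).
\]
For large $v$, this is a convex combination of solutions in which $p_0$ has weight at least $\frac12$. By Step 2, there is a constant $\epsilon_0>0$ such that for all large $v$,
\begin{equation}\label{eq:margin}
s_0(\gamma)=0,\qquad s_i(\gamma)\ge\epsilon_0\quad(1\le i\le k).
\end{equation}

Let $\deg$ denote the order of growth of a rational function as $v\to\infty$. We claim that
\begin{equation}\label{eq:deg}
\deg(h\cdot\gamma)>0\qquad\text{for all non-zero }h\in\Q^d .
\end{equation}
The non-zero terms among $h\cdot p_0$ and $v^{-j}h\cdot(p_j-p_0)$ have degrees in distinct classes modulo $\kappa$, so their leading terms cannot cancel. If $h\cdot p_0$ is not finite, it has degree at least $\kappa$. Otherwise some $h\cdot(p_j-p_0)$ is not finite, and the corresponding term has degree at least $\kappa-j>0$. This proves \eqref{eq:deg}.

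\medskip\noindent\emph{Step 4: an integer point in cases (I) and (II).}
Write $\gamma(v)=p(v)+O(1/v)$ with a polynomial map $p$. By \eqref{eq:deg} and Weyl's theorem, for every $\eta>0$ there are arbitrarily large $v$ and points $z\in\Z^d$ with $\|z-\gamma(v)\|\le\eta$.

Let $t=t_0+\sigma v^{-\kappa}$, which is bounded. In the following, the implied constants do not depend on $v$ or $\eta$. By \eqref{eq:dom}, $\|\gamma\|=O(x_0(\gamma))$ and $x_0(\gamma)>\frac12$. For small $\eta$, we therefore have $x_0(z)\ge x_0(\gamma)/2$, $y_0(z)>0$ and $x_i(z)=O(x_0(\gamma))$ for all $i$. Put $t'=y_0(z)/x_0(z)>0$. Then
\[
|t'-t|=\frac{|t\,x_0(z)-y_0(z)|}{x_0(z)}=O\Big(\frac{\eta}{x_0(\gamma)}\Big).
\]
It follows that $t'x_i(z)-y_i(z)=s_i(\gamma)+O(\eta)$ for all $i$. By \eqref{eq:margin}, $z\in P(t')$ if $\eta$ is small enough.

\medskip\noindent\emph{Step 5: an integer point in case (III).}
Here $\gamma\in\Q(v)^d$, and $u=v^\kappa$ along the curve. Since all leading coefficients are rational, Gaussian elimination gives a basis $h_1,\dots,h_d$ of $\Q^d$ for which the degrees of the $h_j\cdot\gamma$ increase strictly. Choose a basis of $\Z^d$ whose first $j$ vectors span the same space as $h_1,\dots,h_j$, for every $j$. Use it as the new system of coordinates. By \eqref{eq:deg}, the coordinates $\gamma_j$ now have degrees
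\[
0<g_1<\dots<g_d .
\]
We put $z_0=\gamma_0=1$ and $g_0=0$.

\emph{A convenient basis.} Treat $u$ and $z$ as variables. The expressions $ux-y$, with rational forms $x$ and $y$, make up a rational vector space. It has a basis consisting of the monomials $z_j$ and $uz_j$ for $0\le j\le d$. The \emph{value} of an expression is its value at $(v^\kappa,\gamma)$. The values of $z_j$ and $uz_j$ have degrees $g_j$ and $\kappa+g_j$. Call $j$ \emph{tied} if $g_j=\kappa+g_a$ for some $a=a(j)$. Then $a(j)<j$, and $a(j)$ increases strictly with $j$.

Order the monomials by degree, placing $uz_{a(j)}$ before $z_j$ in a tie. Go through them in this order. From each, subtract rational multiples of earlier basis elements until its value is zero or has a degree not seen before. This terminates, since each subtraction lowers the degree and only finitely many degrees have been seen. We obtain a basis whose non-zero values have pairwise distinct degrees. Only the monomials $z_j$ with $j$ tied are changed. They become
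\[
w_j=z_j-u\,\xi_j(z)-\zeta_j(z).
\]
The form $\xi_j$ involves only $z_0,\dots,z_{a(j)}$, with a non-zero coefficient at $z_{a(j)}$. The form $\zeta_j$ involves only $z_0,\dots,z_{j-1}$. Let $\omega_j$ be the value of $w_j$.

By \eqref{eq:dom2}, $y_0$ involves $z_d$. Since $v^\kappa x_0(\gamma)=y_0(\gamma)$, the index $d$ is tied, and a rational multiple of $s_0$ has the shape required of $w_d$. We use this multiple as $w_d$, so that $\omega_d=0$. The non-zero values still have distinct degrees.

\emph{Rounding.} For large real $v$, we define integers $z_1,\dots,z_d$ and reals $u_0=v^\kappa,u_1,\dots,u_d$ in this order. If $j$ is not tied, put $z_j=\lfloor\gamma_j\rfloor$ and $u_j=u_{j-1}$. If $j$ is tied, put
\[
z_j=\lfloor u_{j-1}\xi_j(z)+\zeta_j(z)+\omega_j\rfloor,
\quad\text{and define $u_j$ by}\quad
z_j=u_j\xi_j(z)+\zeta_j(z)+\omega_j .
\]
We show by induction that $z_j=(1+o(1))\gamma_j$ and $u_j=(1+o(1))v^\kappa$ as $v\to\infty$. This is clear if $j$ is not tied. If $j$ is tied, then $\gamma_j=v^\kappa\xi_j(\gamma)+\zeta_j(\gamma)+\omega_j$. Every monomial of $u\xi_j+\zeta_j$ has degree at most $g_j$ and, by induction, is reproduced with relative error $o(1)$. Hence $z_j-\gamma_j=o(v^{g_j})$. Moreover, $|\xi_j(z)|$ has exact order $v^{g_{a(j)}}$. So $u_j$ is well defined, and
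\begin{equation}\label{eq:step}
|u_j-u_{j-1}|\le1/|\xi_j(z)|=O(v^{-g_{a(j)}}).
\end{equation}
This completes the induction.

\emph{Verification.} Evaluate the basis at $(u_d,z)$. Each unchanged monomial equals its value up to a factor $1+o(1)$. For tied $j$,
\[
w_j(u_d,z)=\omega_j+(u_j-u_d)\,\xi_j(z)=\omega_j+o(1).
\]
The last equality follows from \eqref{eq:step}, because $a(j')>a(j)$ for all tied $j'>j$. For $j=d$, the error is exactly zero, and so $s_0(u_d,z)=0$.

Finally, write $s_i$ with $i\ge1$ in our basis. The non-zero values have distinct degrees, so every basis element that occurs has value $O(s_i(\gamma))$. Together with \eqref{eq:margin}, this gives
\[
s_i(u_d,z)=(1+o(1))\,s_i(\gamma)+o(1)>0
\]
for large $v$. Thus $(u_d,z)$ solves the normalised constraints \eqref{eq:norm}, and $z$ is the required integer point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roth}]
Consider a finite system of inequalities $tx-y\ge0$, where $x,y$ are rational affine functions of unknowns in $\N$, and $t$ is an unknown positive rational. Its solvability reduces to $\sat^=[\hard{1,2}]$ as follows. Give each unknown in $\N$ a letter. These letters and the marker have score $1$ in both heads. For $h=1,2$, add a letter $\flat_h$ with score $1$ in head $h$ and score $0$ in the other. Whatever the other counts are, $t=D_2/D_1$ can be any positive rational. The inequality $tx-y\ge0$ holds exactly if the test $x/D_1-y/D_2$ is non-negative. Use the output $1-\relu(-\mu)$, where $\mu$ is the minimum of the tests.

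We may assume $\alpha>0$. Let $f=\sum_{i=0}^gf_iX^i\in\Z[X]$ be its minimal polynomial. Choose positive integers $a,b$ with $2<a/b<2+\varepsilon$. Compute a closed rational interval $J_0\subset(0,\infty)$ with $\alpha$ in its interior, and rationals $c_1,c_2>0$, such that on $J_0$,
\[
c_1|t-\alpha|\le|f(t)|\le c_2|t-\alpha|\le\tfrac12 .
\]
If $t\in J_0$ and $|v_{i+1}-tv_i|\le1$ for $0\le i<g$, then $|v_i-t^iv_0|\le1+t+\dots+t^{i-1}$. So we can compute an integer $B$ such that $|\sum_if_iv_i-f(t)v_0|\le B$ for all such $t$ and $v_0,\dots,v_g$.

For a closed rational interval $J\subseteq J_0$ with $\alpha$ in its interior, let $S_J$ be the following system, with unknowns $X_j,u_i,v_{j,i}\in\N$:
\begin{gather*}
t\in J,\qquad X_0\le3,\qquad X_0,\dots,X_b\ge1,\qquad u_0=X_b,\qquad u_{i+1}=tu_i\quad(0\le i<a),\\
v_{j,0}=X_j,\qquad |v_{j,i+1}-tv_{j,i}|\le1\quad(0\le i<g),\qquad
\Big|\sum_if_iv_{j,i}\Big|\le X_{j-1}+B\qquad(1\le j\le b).
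\end{gather*}
It is of the kind considered above.

Suppose that $S_J$ has a solution with $t=p/q$ in lowest terms. Since $t^aX_b=u_a$ is an integer, $q^a$ divides $X_b$. Also $|f(t)|X_j\le X_{j-1}+2B\le(2B+1)X_{j-1}$. Hence $q^a|f(t)|^b\le3(2B+1)^b$. As $a/b>2$, Roth's theorem leaves only finitely many such $t\in J_0$. Therefore $S_J$ is unsolvable for all sufficiently short $J$.

Conversely, suppose that $t=p/q\in J$ satisfies $q^a|f(t)|^b\le1$. Put
\[
X_b=q^a,\qquad u_i=p^iq^{a-i},\qquad X_{j-1}=\lceil|f(t)|X_j\rceil,\qquad
v_{j,0}=X_j,\qquad v_{j,i+1}=\lfloor tv_{j,i}\rfloor .
\]
All $X_j$ are positive because $f(t)\ne0$. Moreover $X_0\le q^a|f(t)|^b+1+\frac12+\frac14+\dots\le3$. So $S_J$ is solvable.

Using the assumed decision procedure, shrink $J$ until $S_J$ is unsolvable. Since $a<b(2+\varepsilon)$, we can compute $q_0$ with the following property. Every fraction with $q\ge q_0$ and $|\alpha-p/q|<q^{-2-\varepsilon}$ lies in $J$ and satisfies
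\[
q^a|f(p/q)|^b\le c_2^b\,q^{a-b(2+\varepsilon)}\le1 .
\]
Such a fraction would make $S_J$ solvable. So all the fractions sought have $q<q_0$, and a finite search lists them.
\end{proof}

\end{document}
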